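# Severity and Topology of Braess's Paradox for Flows over Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the maximum travel time of dynamic equilibria in the fluid queuing model. In contrast to static routing, this model exhibits Braess's paradox already on series-parallel networks. Macko, Larson, and Steskal constructed such networks with $n$ vertices in which deleting one edge improves the maximum travel time by a factor arbitrarily close to $n-1$.

We prove the matching upper bound for all series-parallel networks. More precisely, for constant inflow the factor is at most one plus the number of branching vertices that some source–sink path avoids. We also show that the price of anarchy for the maximum travel time on series-parallel networks is exactly $n-1$ for constant inflow and exactly $n$ for time-varying inflow. The proofs rest on a two-parameter service guarantee that is preserved by series composition and by selfish parallel composition.

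Finally, we determine which directed networks are immune to the paradox when the inflow may vary over time. They are described by four forbidden substructures, and they form a proper subclass of the networks that Chen, Deng, and Wang recently proved immune for constant inflow.

## 1 Introduction

Suppose a city runs the roads between a suburb and its center, and every driver takes the route that arrives first. Can the city shorten the worst commute by closing a road, and if so, by how much? A closure removes capacity. It may also keep early drivers from building up queues in which all later drivers have to wait.

We consider this question in the queuing model of Vickrey (1969), in the network formulation of Koch and Skutella (2011). Every edge $e$ has a *capacity* $\nu_e$ and a *transit time* $\tau_e$. Infinitesimal particles enter at a source $s$ and travel to a sink $t$. Flow that exceeds the capacity of an edge waits in a first-in first-out queue. In a *dynamic equilibrium*, every particle takes a quickest path, given the queues it will meet. We write $\operatorname{cost}(G)$ for the supremum of the equilibrium travel times in the network $G$.

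The paradox of Braess (1968) occurs if $\operatorname{cost}(H)<\operatorname{cost}(G)$ for a subnetwork $H$. The *Braess ratio* of $G$ is the supremum of $\operatorname{cost}(G)/\operatorname{cost}(H)$ over all capacities, transit times, inflows, and subnetworks. The network is *immune* if the paradox never occurs on it.

Macko et al. (2013) introduced these notions for constant inflow. They proved that a series-parallel network $M_n$ with $n$ vertices has Braess ratio at least $n-1$, and they conjectured a characterization of the immune networks. Chen et al. (2026) proved this conjecture. Two questions remain. How severe can the paradox be in a network that is not immune? And which networks stay immune when demand rises and falls, as it does during a rush hour?

**Our Results and Techniques.** We answer the first question for series-parallel networks. Call a vertex a *fork* if it has at least two outgoing edges, and let $\varphi(G)$ be the number of forks that are avoided by some $s$–$t$ path. For constant inflow, the Braess ratio of a series-parallel network is at most
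$$1+\varphi(G)\le n-1$$
(Theorem 8). This is tight for every value of $\varphi$ and of $n$. It remains true if we may also lower capacities and raise transit times. The case $\varphi=0$ is the immunity theorem of Chen et al. (2026). Beyond that case, we are not aware of a published upper bound that depends only on the graph.

We also compare the equilibrium with the best centralized routing. On series-parallel networks with $n$ vertices, the price of anarchy for the maximum travel time is exactly $n-1$ for constant inflow and exactly $n$ for time-varying inflow (Theorem 7).

Both results follow from a bound on travel times that does not depend on the individual capacities (Theorem 6). For instance, if the inflow rate never exceeds the minimum cut, no particle travels longer than $(n-1)\max_e\tau_e$. The difficulty is that the parts of a network receive irregular inflow even when the inflow at the source is constant. We therefore compare each part with an ideal server of constant rate and track two numbers. One bounds how far the part can lag behind the server. The other bounds how much further it can fall behind from an arbitrary state. The main step shows that selfish splitting between two parallel parts costs at most the first number of one part plus the second number of the other (Lemma 4).

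We answer the second question for all directed networks (Theorem 9). A network is immune for every inflow if and only if it is a chain of blocks of parallel paths, with one exception: the first nontrivial block may be a subdivision of one particular network with four edges. In particular, the characterization for constant inflow does not extend to time-varying inflow.

Our quantitative bounds do not cover networks that are not series-parallel. For time-varying inflow, they place the worst Braess ratio of series-parallel networks between $n-1$ and $n$, and we do not close this gap.

**Related Work.** In static selfish routing with one commodity, the Braess ratio is at most $\lfloor n/2\rfloor$ (Roughgarden, 2006), and the price of anarchy for the maximum latency is $n-1$ (Roughgarden, 2004). Series-parallel networks are immune in that model (Milchtaich, 2006).

For flows over time, Cominetti et al. (2015) proved that equilibria exist, and Olver et al. (2021) proved that their travel times are unique. Cominetti et al. (2022) showed that queues become constant after finite time if a constant inflow does not exceed the minimum cut. Their bounds on the queues depend on the capacities. Cao et al. (2022) proved that travel times stay bounded in atomic models on series-parallel networks.

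Dahlmeier et al. (2026) studied the travel time in the steady state. For series-parallel networks with generic capacities, they showed that it is monotone in the capacities and equals the smallest possible length of a longest path in the support of a feasible static flow. We use the same quantity as a benchmark for the entire evolution.

Bhaskar et al. (2015) and Correa et al. (2022) considered the makespan objective, and Israel and Sering (2020) considered Braess's paradox with spillback. Our service guarantee is a two-parameter variant of the rate-latency and packet scale rate guarantees of network calculus (Le Boudec and Thiran, 2001; Bennett et al., 2002). Its behavior under series composition follows the concatenation arguments of that theory.

## 2 Preliminaries

A *network* is a finite directed multigraph $G=(V,E)$ with terminals $s\ne t$ in which every vertex and every edge lies on a simple $s$–$t$ path. The other vertices are *inner* vertices. A *subnetwork* is a nonempty union of $s$–$t$ paths.

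An *instance* specifies capacities $\nu_e>0$, transit times $\tau_e\ge0$, and an inflow rate $u\colon\mathbb R_{\ge0}\to\mathbb R_{\ge0}$. Directed cycles have positive transit time. The inflow rate is piecewise constant with finitely many pieces and is not identically zero. We write $U(\theta)=\int_0^\theta u$.

The *length* of a path is its total transit time. A static $s$–$t$ flow $y$ is *feasible* if $0\le y\le\nu$. We denote by $L(y)$ the largest length of an $s$–$t$ path in its support, and by $\hat\tau(y)$ the largest transit time of an edge in its support.

**Dynamic Equilibria.** Let $F_e^+(\vartheta)$ be the volume that has entered edge $e$ by time $\vartheta$. The queue on $e$ has volume
$$z_e(\vartheta)=\max_{0\le\eta\le\vartheta}\bigl\{F_e^+(\vartheta)-F_e^+(\eta)-\nu_e(\vartheta-\eta)\bigr\},$$
and the cumulative outflow is $F_e^-(\vartheta+\tau_e)=F_e^+(\vartheta)-z_e(\vartheta)$. A particle entering $e$ at time $\vartheta$ leaves it at time $T_e(\vartheta)=\vartheta+z_e(\vartheta)/\nu_e+\tau_e$. The network is initially empty, flow enters at $s$ at rate $u$, and flow is conserved at inner vertices.

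The earliest arrival times, or *labels*, are
$$\ell_s(\theta)=\theta,\qquad \ell_w(\theta)=\min_{e=vw}T_e(\ell_v(\theta)).$$
An edge attaining this minimum is *active* at $\theta$. A flow is a *dynamic equilibrium* if almost all particles use only active edges. We use the following known facts.

- **(E1)** A dynamic equilibrium exists, and its labels are unique (Cominetti et al., 2015; Olver et al., 2021).
- **(E2)** In an equilibrium, $x_e(\theta):=F_e^+(\ell_v(\theta))=F_e^-(\ell_w(\theta))$ for every edge $e=vw$. The functions $\ell_v$ and $x_e$ are non-decreasing and locally absolutely continuous, and $x(0)=0$. For almost all $\theta$, the derivative $x'(\theta)$ is a static $s$–$t$ flow of value $u(\theta)$ on the active edges (Koch and Skutella, 2011; Cominetti et al., 2015).
- **(E3)** If $u$ is constant and at most the capacity of a minimum cut, then all queues are constant after finite time. Hence $\ell_v'(\theta)=1$ for all $v$ and all large $\theta$ (Cominetti et al., 2022).

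No flow enters $e=vw$ before time $\ell_v(0)$, and $\ell_v$ is continuous. The formula for the queue therefore gives
$$T_e(\ell_v(\theta))=\tau_e+\max_{0\le\eta\le\theta}\Bigl\{\ell_v(\eta)+\frac{x_e(\theta)-x_e(\eta)}{\nu_e}\Bigr\}.\tag{1}$$

We set $\operatorname{cost}(G)=\sup_{\theta\ge0}(\ell_t(\theta)-\theta)$. We let $\operatorname{Opt}(G)$ be the infimum of all $C$ such that the particles can be routed with travel times at most $C$.

**Series-Parallel Networks.** A network is *series-parallel* if it is a single edge or arises from two series-parallel networks $B_1,B_2$ by a composition. The *series composition* identifies the sink of $B_1$ with the source of $B_2$. The *parallel composition* identifies the two sources and the two sinks. The networks occurring in such a construction of $G$ are its *components*.

For a component $B$, let $n(B)$ be its number of vertices and $\tau(B)$ the length of a shortest path between its terminals. Let $\psi(B)$ be the number of its inner forks, and let $\varphi(B)\le\psi(B)$ be the number of its forks that some path through $B$ avoids.

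## 3 Structural Results for Series-Parallel Networks

Throughout this section, fix a series-parallel network $G$ and a dynamic equilibrium. For a component $B$ with source $s_B$ and sink $t_B$, define
$$a_B(\theta)=\ell_{s_B}(\theta),\qquad b_B(\theta)=\min_{e=vt_B\in B}T_e(\ell_v(\theta)),\qquad m_B(\theta)=\sum_{e=vt_B\in B}x_e(\theta).$$
These are the entry time, the earliest exit time through $B$, and the volume sent through $B$. All three are continuous and non-decreasing. Moreover, $b_B\ge\ell_{t_B}$ and $b_B\ge a_B+\tau(B)$.

When $B$ is composed of $B_1$ and $B_2$, we write $a,b,m$ for the functions of $B$ and $a_i,b_i,m_i$ for those of $B_i$. They are related as follows.

- In a series composition, $a=a_1$, $b_1=a_2$, $b_2=b$, and $m=m_1=m_2$.
- In a parallel composition, $a=a_1=a_2$, $b=\min\{b_1,b_2\}$, and $m=m_1+m_2$. Further, $m_i$ is constant on every interval on which $b_i>b$, because the last edges of $B_i$ are inactive there.

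For a rate $\rho>0$, the *lags of $B$ at rate $\rho$* are the functions $\alpha=a-m/\rho$ and $\beta=b-m/\rho$.

**Definition 1.** Let $d,j\ge0$. A pair $(\alpha,\beta)$ of continuous functions on $\mathbb R_{\ge0}$ is *$(d,j)$-regular* if, for all $0\le\xi\le\theta$,
$$\beta(\theta)\le\max_{[0,\theta]}\alpha+d,\tag{R1}$$
$$\beta(\theta)\le\max\Bigl\{\beta(\xi)+j,\ \max_{[\xi,\theta]}\alpha+d\Bigr\}.\tag{R2}$$

Regularity is preserved when $d$ or $j$ is increased. It is also preserved when the same continuous non-decreasing function is subtracted from $\alpha$ and $\beta$. The first lemma handles series compositions.

**Lemma 2.** *Let $(\alpha,\gamma)$ be $(d_1,j_1)$-regular and let $(\gamma,\beta)$ be $(d_2,j_2)$-regular. Suppose that $\beta\ge\gamma+c$ for a constant $c\le d_2-j_2$. Then $(\alpha,\beta)$ is $(d_1+d_2,\ j_1+d_2-c)$-regular.*

*Proof.* Applying (R1) twice gives (R1). Now let $\xi\le\theta$. By (R2) for the first pair,
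$$\max_{[\xi,\theta]}\gamma\le\max\Bigl\{\beta(\xi)-c+j_1,\ \max_{[\xi,\theta]}\alpha+d_1\Bigr\}.$$
Insert this into (R2) for the second pair and use $j_2\le j_1+d_2-c$. ∎

For a parallel composition, we first show that the exit time of each part can be replaced by the common exit time.

**Lemma 3.** *Let $B$ be the parallel composition of $B_1$ and $B_2$. If the lags $(\alpha_i,\beta_i)$ of $B_i$ at rate $\rho_i$ are $(d_i,j_i)$-regular, then so is $(\alpha_i,\bar\beta_i)$, where $\bar\beta_i=b-m_i/\rho_i$.*

*Proof.* Since $\bar\beta_i\le\beta_i$, condition (R1) holds. Let $\xi\le\theta$.

Suppose first that $b_i>b$ on all of $[0,\xi]$. Then $m_i$ is constant there, so $\alpha_i$ is non-decreasing there. Hence $\max_{[0,\theta]}\alpha_i=\max_{[\xi,\theta]}\alpha_i$, and (R2) follows from (R1).

Otherwise, let $\eta$ be the last time in $[0,\xi]$ with $b_i(\eta)=b(\eta)$. Then $m_i$ is constant on $[\eta,\xi]$, and so
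$$\max_{[\eta,\theta]}\alpha_i=\max_{[\xi,\theta]}\alpha_i,\qquad \beta_i(\eta)=b(\eta)-m_i(\xi)/\rho_i\le\bar\beta_i(\xi).$$
The claim follows from (R2) for $(\alpha_i,\beta_i)$ and the times $\eta\le\theta$. ∎

After this replacement, the two pairs have the same difference $b-a$. The next lemma shows that such pairs can be averaged.

**Lemma 4.** *For $i=1,2$, let $(\alpha_i,\beta_i)$ be $(d_i,j_i)$-regular, and suppose that $\beta_1-\alpha_1=\beta_2-\alpha_2$. Let $p_1,p_2\ge0$ with $p_1+p_2=1$. Then the pair $\alpha=p_1\alpha_1+p_2\alpha_2$, $\beta=p_1\beta_1+p_2\beta_2$ is $(d,j)$-regular for*
$$d=\max\{d_1+j_2,\ d_2+j_1\},\qquad j=\max\{j_1,j_2\}.$$

*Proof.* Fix $\theta$. Call $\eta\in[0,\theta]$ *critical for $i$* if
$$\max_{[\eta,\theta]}\beta_i\le\alpha_i(\eta)+d_i,$$
and *critical* if it is critical for some $i$. The set of critical times is closed. It is also nonempty. Indeed, if $\theta'$ maximizes $\beta_1$ on $[0,\theta]$, then (R1) at $\theta'$ provides a time $\eta\le\theta'$ that is critical for $1$. Let $\eta^*$ be the last critical time.

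We claim that
$$\beta_i(\theta)\le\beta_i(\xi)+j_i\qquad\text{for } i=1,2\text{ and all }\xi\in[\eta^*,\theta].\tag{2}$$
This is trivial for $\xi=\theta$, so by continuity we may assume $\xi>\eta^*$. Let $\theta'$ maximize $\beta_i$ on $[\xi,\theta]$. If $\beta_i(\theta')\le\alpha_i(\eta)+d_i$ for some $\eta\in[\xi,\theta']$, then $\eta$ is critical, contrary to the choice of $\eta^*$. Thus (R2) gives $\beta_i(\theta)\le\beta_i(\theta')\le\beta_i(\xi)+j_i$. This proves (2).

By symmetry, assume that $\eta^*$ is critical for $1$. Then
$$\beta_1(\theta)\le\alpha_1(\eta^*)+d_1,\qquad \beta_2(\eta^*)-\alpha_2(\eta^*)=\beta_1(\eta^*)-\alpha_1(\eta^*)\le d_1.$$
The second inequality and (2) give $\beta_2(\theta)\le\alpha_2(\eta^*)+d_1+j_2$. Averaging yields
$$\beta(\theta)\le\alpha(\eta^*)+d.$$
This proves (R1), and it proves (R2) for $\xi\le\eta^*$. For $\xi>\eta^*$, averaging (2) gives $\beta(\theta)\le\beta(\xi)+j$. ∎

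We now combine the three lemmas along the construction of the network.

**Lemma 5.** *Let $B$ be a component and let $y$ be a feasible static flow of value $\rho>0$ in $B$. Then the lags of $B$ at rate $\rho$ are $(d,j)$-regular for some $d,j$ such that*

1. *$0\le j\le d-\tau(B)$;*
2. *$d\le(1+\varphi(B))\,L(y)$ and $j\le\psi(B)\,L(y)$;*
3. *$d\le(n(B)-1)\,\hat\tau(y)$ and $j\le(n(B)-2)\,\hat\tau(y)$.*

*Proof.* We use induction on $B$. If $B$ is composed of $B_1$ and $B_2$, we write $y_i$ for the restriction of $y$ to $B_i$, and $d_i,j_i$ for the numbers obtained from it by induction.

**Case 1: $B$ is an edge $e$.** Take $d=\tau_e$ and $j=0$. Since $\rho\le\nu_e$, equation (1) gives (R1). Splitting the maximum in (1) at $\xi$ gives
$$b(\theta)=\max\Bigl\{b(\xi)+\frac{m(\theta)-m(\xi)}{\nu_e},\ \ \tau_e+\max_{\xi\le\eta\le\theta}\Bigl(a(\eta)+\frac{m(\theta)-m(\eta)}{\nu_e}\Bigr)\Bigr\},$$
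which implies (R2). Properties 1–3 are immediate.

**Case 2: $B$ is a series composition.** Apply Lemma 2 with $c=\tau(B_2)$. We obtain
$$d=d_1+d_2,\qquad j=j_1+d_2-\tau(B_2).$$
Property 1 follows from $\tau(B)=\tau(B_1)+\tau(B_2)$. Property 3 follows from $n(B)=n(B_1)+n(B_2)-1$. The bound on $d$ in property 2 follows from $L(y)=L(y_1)+L(y_2)$ and $\varphi(B)=\varphi(B_1)+\varphi(B_2)$.

It remains to bound $j$ in property 2. If $B_2$ is a path, then $d_2\le L(y_2)=\tau(B_2)$, so $j\le j_1\le\psi(B)L(y)$. Otherwise, the first fork of $B_2$ lies on all paths through $B_2$ and is an inner vertex of $B$. Hence $\psi(B)\ge1+\varphi(B_2)$, and
$$j\le\psi(B_1)L(y_1)+(1+\varphi(B_2))L(y_2)\le\psi(B)L(y).$$

**Case 3: $B$ is a parallel composition.** Let $\rho_i$ be the value of $y_i$. We use the notation of Lemma 3.

If one value is zero, say $\rho_2=0$, the lags of $B$ arise from $(\alpha_1,\bar\beta_1)$ by subtracting the non-decreasing function $m_2/\rho$. We can then take $d=d_1$ and $j=j_1$.

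Otherwise, the lags of $B$ are the average of the pairs $(\alpha_i,\bar\beta_i)$ with weights $p_i=\rho_i/\rho$. By Lemmas 3 and 4, we can take $d=\max\{d_1+j_2,d_2+j_1\}$ and $j=\max\{j_1,j_2\}$.

In both situations, property 1 follows from $\tau(B)\le\tau(B_i)$. Property 3 follows from $n(B)=n(B_1)+n(B_2)-2$. Every inner vertex of $B$ can be avoided, so $\varphi(B)=\psi(B)=\psi(B_1)+\psi(B_2)$. Together with $L(y_i)\le L(y)$, this gives property 2. ∎

Applying the lemma to the whole network bounds all travel times.

**Theorem 6.** *Let $G$ be a series-parallel network with $n$ vertices, and let $y$ be a feasible static flow of value $\rho>0$. Suppose that $U(\theta)-U(\xi)\le\sigma+\rho(\theta-\xi)$ for all $0\le\xi\le\theta$. Then*
$$\operatorname{cost}(G)\le\frac\sigma\rho+\min\bigl\{(1+\varphi(G))\,L(y),\ (n-1)\,\hat\tau(y)\bigr\}.$$

*Proof.* For $B=G$ we have $a(\theta)=\theta$, $b=\ell_t$, and $m=U$. With $d$ from Lemma 5, condition (R1) reads
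$$\ell_t(\theta)-\theta\le\max_{0\le\xi\le\theta}\Bigl\{\frac{U(\theta)-U(\xi)}\rho-(\theta-\xi)\Bigr\}+d\le\frac\sigma\rho+d.\qquad∎$$

## 4 Tight Bounds for the Price of Anarchy and the Braess Ratio

In this section, we apply Theorem 6 to two choices of the static flow. The first is obtained from an optimal routing.

**Theorem 7.** *Every instance on a series-parallel network with $n$ vertices satisfies $\operatorname{cost}(G)\le n\operatorname{Opt}(G)$. If the inflow is constant, then $\operatorname{cost}(G)\le(n-1)\operatorname{Opt}(G)$. Both factors are best possible for every $n\ge2$.*

*Proof.* Consider a routing with travel times at most $C<\infty$. It uses only edges with $\tau_e\le C$. Let $y$ be a maximum static flow on these edges, and let $\rho>0$ be its value. Then $\hat\tau(y)\le C$, and the graph of these edges has an $s$–$t$ cut of capacity $\rho$.

Every particle that starts during $[\xi,\theta]$ leaves an edge of this cut during $[\xi,\theta+C]$. Therefore
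$$U(\theta)-U(\xi)\le\rho\,(\theta-\xi+C).\tag{3}$$
Theorem 6 with $\sigma=\rho C$ gives $\operatorname{cost}(G)\le nC$. If $u$ is constant, letting $\theta\to\infty$ in (3) shows $u\le\rho$. We may then take $\sigma=0$ and obtain $\operatorname{cost}(G)\le(n-1)C$.

The matching instances are given in Appendices A.1 and A.2. ∎

The second choice is the steady state of the modified network.

**Theorem 8.** *Consider an instance with constant inflow on a series-parallel network $G$ with $n$ vertices. Let $H$ arise from it by passing to a subnetwork, lowering capacities, and raising transit times. Then*
$$\operatorname{cost}(G)\le(1+\varphi(G))\operatorname{cost}(H)\le(n-1)\operatorname{cost}(H).$$
*The factors are best possible for every $\varphi\ge0$ and every $n\ge2$, even if only one edge is deleted.*

*Proof.* We may assume $\operatorname{cost}(H)<\infty$. By (3), applied to the equilibrium of $H$, the rate $u$ is at most the minimum cut of $H$.

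By (E2) and (E3), there is a time $\theta$ at which all labels of $H$ have derivative $1$ and $y=x'(\theta)$ is a static flow of value $u$ on active edges. We have $x_e(\theta)=F_e^-(\ell_w(\theta))$, and outflow rates do not exceed capacities. Hence $y$ is feasible in $H$, and thus in $G$.

Every $s$–$t$ path in the support of $y$ is active, so its length in $H$ is at most $\operatorname{cost}(H)$. Its length in $G$ is no larger. Theorem 6 with $\rho=u$ and $\sigma=0$ now gives the first inequality. The second follows from $\varphi(G)\le n-2$.

The network $M_n$ in Appendix A.1 has $\varphi(M_n)=n-2$ and shows tightness. ∎

## 5 Immune Networks for Time-Varying Inflow

We now consider arbitrary networks. A *bundle* is a parallel composition of one or more paths. We need five small networks.

- $M_3$ has an edge $st$, an edge $sv$, and two parallel edges $vt$.
- $K$, the transpose of $M_3$, has an edge $st$, two parallel edges $sv$, and an edge $vt$.
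- $K_v$ is $K$ with a third edge $sv$.
- $K_t$ is $K$ with a second edge $st$.
- $K_s$ is the series composition of two parallel edges and $K$, in this order.

We say that $G$ *contains* $N$ if $N$ arises from a subnetwork of $G$ by repeatedly contracting an edge that is the only outgoing edge of its tail. For example, the Wheatstone network contains $M_3$. The main result of this section is the following characterization.

**Theorem 9.** *For every network $G$, the following are equivalent.*

1. *$\operatorname{cost}(G)\le\operatorname{cost}(H)$ for all capacities, transit times, time-varying inflows, and subnetworks $H$.*
2. *$G$ contains none of $M_3$, $K_v$, $K_t$, $K_s$.*
3. *$G$ is a series composition of bundles, or it is the series composition of a path, a subdivision of $K$, and a sequence of bundles, in this order. The path and the sequence may be empty.*

*If these statements hold, then passing to a subnetwork does not decrease $\ell_t(\theta)$ for any $\theta$.*

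We prepare the proof with three lemmas. The first transfers examples to larger networks.

**Lemma 10.** *Let $G$ contain an acyclic network $N$. For every instance on $N$ and every subnetwork $N'$, both of finite cost, there are an instance on $G$ with the same inflow and a subnetwork $G'$ such that $\operatorname{cost}(G)=\operatorname{cost}(N)$ and $\operatorname{cost}(G')=\operatorname{cost}(N')$.*

*Proof.* Let $N$ arise from the subnetwork $G_0$. The contractions induce a bijection between the $s$–$t$ paths of $G_0$ and those of $N$. Give every contracted edge transit time $0$ and a capacity larger than $\max u+\sum_{e\in N}\nu_e$. Give every edge outside $G_0$ a transit time larger than $\operatorname{cost}(N)$.

Route the particles as in the equilibrium of $N$. The contracted edges have no queues, so corresponding paths have equal travel times. Every other path takes longer than $\operatorname{cost}(N)$. Hence all particles use quickest paths, and $\operatorname{cost}(G)=\operatorname{cost}(N)$ by (E1). The same argument applies to the union $G'$ of the paths that correspond to paths of $N'$. ∎

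The second lemma concerns graphs only. Its proof is deferred to Appendix B.

**Lemma 11.** *A network $G$ that does not contain $M_3$ is acyclic and satisfies $\varphi(G)=0$.*

The third lemma compares the equilibria of two networks.

**Lemma 12.** *Let $G$ be series-parallel and let $H$ be a subnetwork, with equilibrium labels $\ell$ and $\tilde\ell$ for the same inflow. Let $B$ be a component of $G$ from $v$ to $w$ without inner forks. Suppose that all $s$–$t$ paths of $H$ pass through $B$, and that the part $\tilde B$ of $H$ inside $B$ is a bundle. If $\ell_v\le\tilde\ell_v$, then $\ell_w\le\tilde\ell_w$.*

*Proof.* Write $a,b,m$ for the functions of $B$ in the equilibrium of $G$. Since $\ell_w\le b$, it suffices to show $b\le\tilde\ell_w$. By (1),
$$b(0)=\ell_v(0)+\tau(B)\le\tilde\ell_v(0)+\tau(\tilde B)=\tilde\ell_w(0).$$
By absolute continuity, it is enough to prove $b'(\theta)\le\tilde\ell_w'(\theta)$ for almost all $\theta$ with $b(\theta)>\tilde\ell_w(\theta)$.

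For such a $\theta$, put $\Lambda=\tilde\ell_w(\theta)-\tilde\ell_v(\theta)$. Let $y$ be the static flow that sends, along each path of $\tilde B$ of length at most $\Lambda$, the smallest capacity on that path. Its value $\rho$ is positive, and $L(y)\le\Lambda$.

In $H$, the particles starting at $\theta$ cross $\tilde B$ only on these paths. The outflow rate of a path never exceeds its smallest capacity. Using (E2) in both networks, we obtain for almost all such $\theta$ that
$$m'(\theta)\le u(\theta)\le\rho\,\tilde\ell_w'(\theta).\tag{4}$$

Since $\psi(B)=0$, Lemma 5 shows that the lags $(\alpha,\beta)$ of $B$ at rate $\rho$ are $(\Lambda,0)$-regular. We have $b(\theta)-a(\theta)>\Lambda$, so $\beta>\alpha+\Lambda$ on some interval $[\theta,\theta+\delta]$ with $\delta>0$.

Let $\theta'$ maximize $\beta$ on this interval. Then $\beta(\theta')>\max_{[\theta,\theta']}\alpha+\Lambda$, so (R2) forces $\beta(\theta')\le\beta(\theta)$. Thus $\beta'(\theta)\le0$ whenever the derivative exists, that is, $b'(\theta)\le m'(\theta)/\rho$. Together with (4), this proves the claim. ∎

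*Proof of Theorem 9.* **1 implies 2.** By Appendices A.1 and A.3, each of the four networks exhibits the paradox. By Lemma 10, so does every network that contains one of them.

**2 implies 3.** By Lemma 11, $G$ is acyclic and $\varphi(G)=0$. The vertices that lie on all $s$–$t$ paths divide $G$ into a series of *blocks*. Every inner vertex of a block can be avoided and therefore has exactly one outgoing edge. In particular, a path through a block is determined by its first edge.

Consider a block that is not a bundle. It has an inner vertex $v$ with at least two incoming edges. Choose paths $P_1,P_2$ through the block that enter $v$ on different edges, and a path $P_3$ that avoids $v$. In their union, contract all edges except the three first edges and the edge leaving $v$. The result is $K$.

If the block has a fourth path, the same contraction gives $K_v$ or $K_t$, according to whether that path visits $v$. Choosing and contracting one path in each other block shows that $G$ contains this network, which is excluded. So the block has exactly three paths.

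The paths $P_1$ and $P_2$ share no inner vertex before $v$, and they coincide from $v$ on. An inner vertex that $P_3$ shares with one of them would come after $v$, and would then lie on all paths of the block. Hence there is no such vertex, and the block is a subdivision of $K$.

Finally, suppose that an earlier block has two paths. Keeping both and contracting all but their first edges shows that $G$ contains $K_s$. Thus a block that is not a bundle is preceded only by single edges, and statement 3 follows.

**3 implies 1.** Let $H$ be a subnetwork with labels $\tilde\ell$. We show $\ell_w\le\tilde\ell_w$ at the sink $w$ of each series factor of $G$, by induction along the series. If the factor is a bundle, then so is its part in $H$, and Lemma 12 applies. For the subdivision of $K$, with paths $P_1,P_2,P_3$ as above, there are three cases.

- $H$ keeps all three paths. Only a path precedes the factor, so $G$ and $H$ coincide from $s$ to $w$. Both equilibria restrict to equilibria of this initial part, and $\ell_w=\tilde\ell_w$ by (E1).
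- $H$ keeps exactly $P_1$ and $P_2$. Apply Lemma 12 first to the bundle that ends in $v$, and then to the path from $v$ to $w$.
- In all other cases, the part kept by $H$ is a bundle. Since $K$ has no inner fork, Lemma 12 applies to the whole factor.

We conclude that $\ell_t\le\tilde\ell_t$. This proves statement 1 and the final assertion. ∎

Each block in this proof is an in-tree whose leaves have been identified, so a network that does not contain $M_3$ is series-parallel. By Theorem 8, it is immune for constant inflow. Every other network has Braess ratio at least $2$ for constant inflow, by Lemma 10 and Appendix A.1. This gives another proof of the characterization of Chen et al. (2026). The networks $K_v$, $K_t$, and $K_s$ are the additional obstructions caused by time-varying demand.

# Appendix

## A Examples

### A.1 An Example with Constant Inflow

The following construction is due to Macko et al. (2013). Let $n\ge2$, $0<\varepsilon<1/(2n)$, and $c_i=1+\varepsilon^{i+1}$. The network $M_n$ has vertices $s=v_1,\dots,v_n=t$. For $i=1,\dots,n-1$, it has two edges leaving $v_i$:

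- an edge $e_i=v_iv_{i+1}$ with transit time $0$ and capacity $c_i$;
- an edge $f_i=v_it$ with transit time $1$ and capacity $c_{i-1}-c_i$, except that $f_{n-1}$ has capacity $c_{n-2}$.

The inflow rate is $c_0$.

**Lemma 13** (Macko et al., 2013; Lemma 1 of the arXiv version). *In this instance, $\ell_t(\theta)-\theta>(1-2n\varepsilon)(n-1)$ for all sufficiently large $\theta$.*

After deleting $e_{n-1}$, all paths have length $1$, and there is a feasible static flow of value $c_0$. The subnetwork therefore has cost $1$, and $\operatorname{Opt}(M_n)\le1$. Letting $\varepsilon\to0$ shows that the bounds for constant inflow in Theorems 7 and 8 are tight.

### A.2 An Example for the Price of Anarchy with Time-Varying Inflow

Take the instance of Appendix A.1. If $n=2$, lower the capacity of $f_1$ to $c_0-c_1$; the travel time still rises to $1$ and stays there. For every $n$, the two edges leaving $s$ now have total capacity $c_0$.

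Choose $\Theta$ so large that the conclusions of Lemma 13 and (E3) hold from $\Theta$ on. After time $\Theta$, both edges leaving $s$ receive flow exactly at their capacities.

Let $0<\delta<1/c_0$. Change the inflow rate to $1/\delta$ on $[\Theta,\Theta+\delta)$ and to $0$ afterwards. Split this final unit of flow between $e_1$ and $f_1$ in proportion to their capacities.

Both edges release this flow at exactly the times at which they release the next unit of flow under constant inflow. Continuing as in the original equilibrium therefore gives an equilibrium. Its last particle starts at $\Theta+\delta$ and arrives at $\ell_t(\Theta)+1/c_0$. Hence
$$\operatorname{cost}(M_n)>(1-2n\varepsilon)(n-1)+1/c_0-\delta.$$

On the other hand, $\operatorname{Opt}(M_n)\le1$. Before time $\Theta$, route according to a feasible static flow of value $c_0$, which creates no queues. Then send the final unit along $e_1,\dots,e_{n-1}$. This path has length $0$ and capacities larger than $1$, so the unit arrives by time $\Theta+1$.

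Letting $\varepsilon,\delta\to0$ shows that the factor $n$ in Theorem 7 is tight.

### A.3 Examples for Braess's Paradox with Time-Varying Inflow

Equip the edges of $K$ with the following data.

| edge | $e_1=sv$ | $e_2=sv$ | $g=vt$ | $e_3=st$ |
|---|---|---|---|---|
| transit time | $0$ | $5$ | $0$ | $7$ |
| capacity | $1$ | $2$ | $2$ | $4$ |

Let $\varepsilon>0$ be small. In $K_v$ and $K_t$, the additional edge $h$ has transit time $0$ and capacity $\varepsilon$. In $K_s$, one of the two leading edges is such an edge $h$. The other has transit time $D=6/\varepsilon-1$ and capacity $12$. We show that deleting $h$ lowers the cost in all three networks.

We describe an equilibrium by its *state* $(p,\lambda)$, where $p$ and $\lambda$ are the travel times from the source of $K$ to $v$ and to $t$. The inflow consists of a warm-up and a main part, and we shift time so that the main part begins at $0$. Its rate is $6$ on $[0,2)$, $\varepsilon$ on $[2,7)$, $12$ on $[7,8)$, and $0$ afterwards.

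**The warm-up.** In $K_v$ and $K_t$, the warm-up has rate $1+\varepsilon$ and duration $5/\varepsilon$. With $h$, no queue forms. Without $h$, all flow uses $e_1$ and $g$, and the waiting time on $e_1$ rises to $5$.

In $K_s$, the warm-up has rate $6$ and duration $1$. Without $h$, the waiting time on $e_1$ again rises to $5$. With $h$, all of this flow uses $h$ and then crosses $K$ at rate $\varepsilon$ without waiting. The waiting time on $h$ reaches $D$ at time $0$. From then until time $8$, the edge $h$ takes flow at rate $\varepsilon$ and its parallel edge takes the rest. Thus, with or without $h$, the main part reaches $K$ with the constant delay $D$.

In all three networks, the state at time $0$ is $(0,0)$ with $h$ and $(5,5)$ without $h$.

**The main part.** Set $\varepsilon_v=\varepsilon$ if $h$ is present and ends in $v$, and $\varepsilon_v=0$ otherwise. Define $\varepsilon_t$ in the same way. At inflow rate $r$, the equilibria move through the following regimes. The edge $h$ is used whenever it is present.

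| regime | state | edges of $K$ used | $\ell_t'$ | $\ell_v'$ |
|---|---|---|---|---|
| I | $p=\lambda<5$ | $e_1,g$ | $r/(1+\varepsilon_v+\varepsilon_t)$ | $\ell_t'$ |
| II | $p<5$, $p<\lambda<7$ | $e_1,g$ | $r/(2+\varepsilon_t)$ | $2\ell_t'/(1+\varepsilon_v)$ |
| III | $5<p<\lambda<7$ | $e_1,e_2,g$ | $r/(2+\varepsilon_t)$ | $2\ell_t'/(3+\varepsilon_v)$ |
| IV | $5<p<\lambda$, $\lambda\ge7$ | all | $r/(6+\varepsilon_t)$ | $2\ell_t'/(3+\varepsilon_v)$ |

To verify the table, give each used edge $e$ with head $w\in\{v,t\}$ the flow $x_e'=\nu_e\ell_w'$. The one exception is $g$ in regime I, which carries $(1+\varepsilon_v)\ell_v'$ and has no queue. This defines a flow of value $r$.

The waiting times on $e_1,e_2,g,e_3$ are $p$, $p-5$, $\lambda-p$, $\lambda-7$ whenever these edges are used. The waiting time on $h$ is $p$ in $K_v$ and $\lambda$ in $K_t$. All of them are nonnegative along the trajectories below, and the unused edges have no queue and are not quicker. Hence these flows are equilibria.

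We first follow the trajectories in the limit $\varepsilon=0$. On $[0,2]$, the equilibrium with $h$ passes through regimes I and III, and the one without $h$ passes through III and IV. On $[2,7]$, both pass through III and II, and both coordinates drop by $5$.

| time | $0$ | $1$ | $2$ | $7$ |
|---|---|---|---|---|
| with $h$ | $(0,0)$ | $(5,5)$ | $(6,7)$ | $(1,2)$ |
| without $h$ | $(5,5)$ | $(6,7)$ | $(17/3,\,7)$ | $(2/3,\,2)$ |

From time $7$ on, both equilibria are in regime II with $p'=11$ and $\lambda'=5$. The coordinates meet at the value $17/6$ with $h$ and at $28/9$ without $h$. Regime I follows, again with $p'=11$. The state $(5,5)$ is therefore reached at time $7+4/11$ with $h$ and at time $7+13/33$ without $h$.

Both equilibria then spend time $2/5$ in regime III, where $\lambda'=5$. They finish in regime IV, where $\lambda'=1$. Consequently,
$$\lambda(8)=7+\tfrac{39}{165}\quad\text{with }h,\qquad\qquad \lambda(8)=7+\tfrac{34}{165}\quad\text{without }h.$$
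After time $8$ no flow enters, so by (1) the travel times do not increase. In both cases the maximum travel time is attained at time $8$.

For $\varepsilon>0$, every slope changes by $O(\varepsilon)$. Every change of regime is caused either by a change of the inflow or by a quantity with nonzero limiting slope reaching a threshold. With $h$, the slope of $\lambda$ in regimes I and III is no larger than in the limit, so regime IV is not entered before time $2$. The same regimes therefore occur in the same order, and all values change by $O(\varepsilon)$.

Deleting $h$ thus lowers the cost by $1/33+O(\varepsilon)$, which is positive for small $\varepsilon$.

## B Proof of Lemma 11

*Proof.* First let $G$ be acyclic, and suppose that an $s$–$t$ path $Q$ avoids a fork $v$. Take a path from $s$ to $v$, and let $R$ be its final segment, starting at its last vertex $z$ on $Q$.

Choose two edges leaving $v$. Extend the first towards $t$ until it meets $Q$, and call this path $R_1$. Extend the second towards $t$ until it meets $Q\cup R_1$, and call this path $R_2$. By acyclicity, $R_1$ and $R_2$ meet $R$ only in $v$, and they meet $Q$ only after $z$.

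The only forks of the subnetwork $Q\cup R\cup R_1\cup R_2$ are $z$ and $v$. Contracting all edges with other tails gives $M_3$. Hence an acyclic network that does not contain $M_3$ satisfies $\varphi=0$.

Now let $G$ be any network that does not contain $M_3$, and let $H$ be a maximal acyclic subnetwork. By the first part, $\varphi(H)=0$. It remains to show that $H=G$.

An *ear* is a path with distinct end vertices in $H$ and with no edge or inner vertex in $H$. If an ear leads from $v$ to $w$, then $H$ has a path from $w$ to $v$. Otherwise, adding the ear would give a larger acyclic subnetwork.

Suppose that a simple $s$–$t$ path $Q$ of $G$ is not contained in $H$. It consists of ears and edges of $H$. Let its first ear start at $v$, and let $W$ be the set of vertices from which $v$ can be reached in $H$. Then $t\notin W$, and every ear that starts in $W$ ends in $W$.

After its first ear, $Q$ must therefore leave $W$ along an edge of $H$. Let $z$ be the tail of this edge. If $z\ne v$, then $z$ also has an edge into $W$, so it is a fork of $H$.

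The part of $Q$ up to $v$ extends to an $s$–$t$ path of $H$. This path contains every fork of $H$, and by acyclicity it visits the forks in $W$ no later than $v$. In either case, $z$ lies on the part of $Q$ up to $v$. So $Q$ visits $z$ twice, a contradiction. ∎
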